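\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\sgn}{\mathrm{sgn}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Nonlinear stability of bi-$\PT$-symmetric oscillators and\\ tailoring of Lyapunov stable $\PT$ regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unbroken $\PT$ regions of coupled oscillators with position dependent loss and gain have been identified from the eigenvalues of their equilibria. We study these regions for the full nonlinear equations and for all time. For the bi-$\PT$-symmetric system with any odd analytic profile, we obtain an explicit necessary and sufficient condition for the origin to be Lyapunov stable and to remain so under small changes of the coupling and the profile. The condition is strictly stronger than the eigenvalue criterion. In particular, the coupled modified Emden equations are unstable at the coupling $\kappa=3\omega_0^2/5$ for every nonzero damping strength, although their eigenvalues are simple and imaginary. We then prove that the restoration of $\PT$ symmetry by increasing loss and gain is a restoration of Lyapunov stability. Finally, we show that any finite pattern of stable and unstable coupling intervals of the nontrivial equilibria is produced by a polynomial profile.
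\end{abstract}
\maketitle

\section{Introduction}

An oscillator with loss, coupled to an oscillator with matching gain, can oscillate without growth or decay. Such $\PT$-symmetric pairs are studied in electronics, mechanics and optics \cite{sch,ben,kon}. In a linear pair, simple imaginary eigenvalues guarantee bounded motion. In a nonlinear pair they do not, and there is usually no conserved energy to settle the matter.

{\it A. Position dependent loss and gain:} Karthiga, Chandrasekar, Senthilvelan and Lakshmanan \cite{kar} introduced pairs of Li\'enard oscillators whose damping depends on position. They found systems with two $\PT$ symmetries, a restoration of the unbroken phase at larger loss and gain, and a strong dependence of the $\PT$ regions on the damping profile. Their phase diagrams rest on the neutral linear stability of $\PT$-invariant equilibria, supported by a rotating wave approximation and numerical orbits.

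Related oscillator pairs have been examined by spectral, asymptotic and numerical methods \cite{cue,dek}. Confinement of trajectories is known for certain integrable dimers \cite{bar}, and Hamiltonian models with space dependent loss and gain have been constructed \cite{gho}. The difference between spectral stability, confinement and stability under noise was stressed recently in Ref.~\cite{tuq}. We know of no earlier proof that the unbroken regions of Ref.~\cite{kar} are nonlinearly stable or unstable.

{\it B. Stability without a conserved energy:} A $\PT$ symmetry makes a system reversible, so that reversible Kolmogorov--Arnold--Moser (KAM) theory is available \cite{mos,sev}. In four dimensions, invariant tori with a common frequency ratio can form a hypersurface enclosing an equilibrium. This route to Lyapunov stability is due to Matveev \cite{mat}. Our Lemma~\ref{kam} is a criterion of his type, and we claim no novelty for it. We prove it in the form that we need, which includes rational frequency ratios.

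In the opposite direction, unstable elliptic equilibria of Hamiltonian systems with more degrees of freedom have been constructed from resonances \cite{dou,fay,fpss}. Those constructions may alter a function on the whole phase space. Here only the coupling constant and one function of one variable can be changed.

{\it C. Nonlinear $\PT$ regions:} We obtain a nonlinear version of each of the three findings of Ref.~\cite{kar}. Theorem~\ref{one} determines exactly where the origin of the bi-$\PT$-symmetric system is robustly stable. It confirms the eigenvalue criterion on explicit intervals and shows that unstable systems accumulate at every other coupling. Theorem~\ref{two} proves $\PT$ restoration in the sense of Lyapunov. Theorem~\ref{three} solves the inverse problem of finding a profile with prescribed stable and unstable regions.

Section~\ref{model} introduces the systems and computes their nonlinear frequency shifts. Section~\ref{bi} treats the bi-$\PT$-symmetric case, Sec.~\ref{rest} the restoration and Sec.~\ref{tail} the tailoring. Section~\ref{conc} gives a summary and the limits of the results. The longer proofs and calculations are in Appendices~\ref{A}--\ref{C}.

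\section{\label{model}Coupled systems with position dependent damping}

Let $\omega_0>0$ and $\beta>0$, and consider
\begin{equation}
\begin{aligned}
\ddot x+a(x)\dot x+\beta x^3+\omega_0^2x+\kappa y&=0,\\
\ddot y-a(-y)\dot y+\beta y^3+\omega_0^2y+\kappa x&=0 .
\end{aligned}\label{sys}
\end{equation}
The models analyzed in Ref.~\cite{kar} have $a=\gamma+\alpha f$ with $f$ odd, or $a=\gamma-\alpha f$ with $f$ even. For every profile $a$, Eq.~(\ref{sys}) is invariant under $\PT$-2: $(x,y,t)\to(-y,-x,-t)$. For odd $a$ it is also invariant under $\PT$-1: $(x,y,t)\to(-x,-y,-t)$.

The $\PT$-2 invariant equilibria have $(x,y)=(s,-s)$. They are $e_0$, with $s=0$, and, for $\kappa>\omega_0^2$, the pair $e_{1,2}$, with $s=\pm s_0$ and $s_0=\sqrt{(\kappa-\omega_0^2)/\beta}$. By reversibility, such an equilibrium is Lyapunov stable exactly when it has arbitrarily small neighborhoods invariant under both the flow and $\PT$-2. We take this as the nonlinear meaning of an unbroken phase. Unless stated otherwise, $a$ is analytic near $s$.

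\subsection{Linear stability analysis}

Put $X=x-s$, $Y=-y-s$, $W=\omega_0^2+3\beta s^2$ and $a(s+X)=\Gamma+a_1X+a_2X^2+\cdots$. Through third order,
\begin{equation}
\ddot X+\Gamma\dot X+WX-\kappa Y+\frac{d}{dt}\Big(\frac{a_1}{2}X^2+\frac{a_2}{3}X^3\Big)+3\beta sX^2+\beta X^3=0 .\label{X}
\end{equation}
The equation for $Y$ follows from $X\leftrightarrow Y$, $t\to-t$. The eigenvalues $i\xi$ are given by the zeros of
\begin{equation}
D(\xi)=(W-\xi^2)^2+\Gamma^2\xi^2-\kappa^2 .
\end{equation}
For real $\xi$ we have $D=|L|^2-\kappa^2$, where $L(\xi)=W-\xi^2+i\Gamma\xi$.

If $W<|\kappa|$, there is a positive eigenvalue. If $W>|\kappa|$, set
\begin{equation}
p=\sqrt{W+|\kappa|},\qquad q=\sqrt{W-|\kappa|},\qquad \Gamma_c=p-q .
\end{equation}
The zeros $\pm\mu_1,\pm\mu_2$ satisfy $(\mu_1\pm\mu_2)^2=(p\pm q)^2-\Gamma^2$. Hence the equilibrium is exponentially unstable for $|\Gamma|>\Gamma_c$, and it has two distinct positive frequencies for $|\Gamma|<\Gamma_c$. The latter inequality gives the interior of the neutral regions of Ref.~\cite{kar}.

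\subsection{Nonlinear frequency shifts}

Let $|\Gamma|<\Gamma_c$. Choose $c_j$ with $|c_j|=1$ and $L(\mu_j)c_j=\kappa\bar c_j$. In the linear mode coordinates,
\[
X=\sum_j(c_jz_j+\bar c_j\bar z_j),\qquad Y=\sum_j(\bar c_jz_j+c_j\bar z_j),
\]
and $\PT$-2 acts as $z\to\bar z$. Suppose that neither frequency is two or three times the other. A polynomial change of variables commuting with $z\to\bar z$ then gives the normal form
\begin{equation}
\dot z_j=i\Big(\mu_j+\sum_{l=1}^2b_{jl}|z_l|^2\Big)z_j+O(|z|^4),\qquad b_{jl}\in\mathbb R .\label{nf}
\end{equation}
The relative change of the frequency ratio is $d_1|z_1|^2+d_2|z_2|^2$ to leading order, where
\begin{equation}
d_l=b_{1l}/\mu_1-b_{2l}/\mu_2 .
\end{equation}
If $d_1d_2>0$, the level sets of the ratio surround the equilibrium. Appendix~\ref{A} proves that enough of them survive as barriers.

\begin{lemma}\label{kam}
Let an analytic system, reversible under $z\to\bar z$, have the form (\ref{nf}) with $\mu_1,\mu_2>0$ and $d_1d_2>0$. Then there is a constant $C$ such that $|z(t)|\le C|z(0)|$ for all real $t$ and all sufficiently small $z(0)$.
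\end{lemma}

To compute $d_l$, put $z_j=\rho_je^{i\theta_j}$ in the normalizing transformation. If a harmonic of frequency $\xi$ has coefficient $\hat X$ in $X$, reversibility makes its coefficient in $Y$ the complex conjugate of $\hat X$. In Eq.~(\ref{X}), the corresponding harmonics of $X^2$ and $X^3$ are multiplied by
\[
n_2(\xi)=3\beta s+i\xi a_1/2,\qquad n_3(\xi)=\beta+i\xi a_2/3 .
\]
A harmonic of $X^2$ with coefficient $h$ therefore produces the response
\begin{equation}
R(\xi;h)=-\frac{\overline{L(\xi)}\,n_2(\xi)h+\kappa\,\overline{n_2(\xi)h}}{D(\xi)} .\label{R}
\end{equation}
The third order forcing of $e^{i\theta_j}$ is then $\rho_j\sum_l(2-\delta_{jl})N_{jl}\rho_l^2$, where
\begin{equation}
N_{jl}=3n_3(\mu_j)c_j+2n_2(\mu_j)\big[c_jR(0;1)+\bar c_lR(\mu_j+\mu_l;c_jc_l)+c_lR(\mu_j-\mu_l;c_j\bar c_l)\big].\label{N}
\end{equation}
The frequency shift contributes $L'(\mu_j)c_j\rho_j\sum_lb_{jl}\rho_l^2$.

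Multiplying by $c_j$ and taking the real part removes the unknown third order correction to $X$. Moreover,
\[
\re[c_j^2L'(\mu_j)]=\frac{D'(\mu_j)}{2\kappa},\qquad D(\xi)=(\xi^2-\mu_1^2)(\xi^2-\mu_2^2).
\]
With $T_{jl}=\re(c_jN_{jl})$, we obtain
\begin{equation}
d_l=-\frac{\kappa}{\mu_1^2-\mu_2^2}\sum_{j=1}^2\frac{(2-\delta_{jl})T_{jl}}{\mu_j^2}.\label{d}
\end{equation}

\section{\label{bi}The bi-$\PT$-symmetric system}

Let $a(x)=\alpha x+a_3x^3+\cdots$ be odd. The choice $a=\alpha x$ gives the coupled modified Emden equations. The origin has imaginary eigenvalues throughout $|\kappa|<\omega_0^2$, and Ref.~\cite{kar} classifies this entire interval as unbroken for all $\alpha$. Define
\begin{equation}
\mu_1^2=\omega_0^2+\kappa,\qquad \mu_2^2=\omega_0^2-\kappa,\qquad r=\mu_1^2/\mu_2^2,
\end{equation}
and, for $r\ne4$,
\begin{equation}
\tau_1=3\beta(2r-1)+\alpha^2\frac{7r-4}{3(r-4)},\qquad
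\tau_2=3\beta(r-2)+\alpha^2\frac{3r-4}{r-4}.\label{tau}
\end{equation}

We call $e_0$ {\it robustly stable} if the following holds for some integer $N$ and some $\zeta>0$. The origin is Lyapunov stable for every coupling within $\zeta$ of $\kappa$ and every odd analytic profile whose Taylor coefficients through order $N$ are within $\zeta$ of those of $a$.

\begin{theorem}\label{one}
Let $a$ be odd and analytic, and let $|\kappa|<\omega_0^2$. The origin is robustly stable if and only if $\kappa\ne3\omega_0^2/5$ and $\tau_1\tau_2>0$. More precisely:
\begin{itemize}
\item[(i)] If $r\neq4$ and $\tau_1\tau_2>0$, the origin is Lyapunov stable.
\item[(ii)] If $\kappa=3\omega_0^2/5$ and $\alpha\ne0$, the origin is unstable. Every solution that stays sufficiently near it for all real $t$ has $x\equiv y$.
\item[(iii)] If $r\neq4$ and $\tau_1\tau_2\le0$, then for every $N$ there are couplings arbitrarily near $\kappa$ and odd polynomial profiles for which the origin is unstable. These profiles have slope arbitrarily near $\alpha$ and the same coefficients $a_k$, $3\le k\le N$, as $a$.
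\end{itemize}
\end{theorem}

The condition in (i) is open and involves only $\kappa$ and $\alpha$, so (i)--(iii) imply the first assertion.

For the proofs, put $u=(x+y)/2$, $v=(x-y)/2$ and $\mathbf u=(u,v)$. Then
\begin{equation}
\ddot{\mathbf u}+\mathrm{diag}(\mu_1^2,\mu_2^2)\,\mathbf u+\nabla V+\frac{d}{dt}\nabla U=0,\label{uv}
\end{equation}
where, with $a_1=\alpha$,
\[
V=\frac\beta8\big[(u+v)^4+(u-v)^4\big],\qquad
U=\sum_{k\ \mathrm{odd}}a_k\frac{(u+v)^{k+2}+(u-v)^{k+2}}{2(k+1)(k+2)} .
\]
We use the amplitudes $A=(u-i\dot u/\mu_1)/2$ and $B=(v-i\dot v/\mu_2)/2$. They equal $iz_1$ and $z_2$ for the choice $c_1=i$, $c_2=1$. The product of the two $\PT$ operations is the symmetry $B\to-B$, which we preserve in all normalizations.

\subsection{Case: $\tau_1\tau_2>0$}

Here $r\ne1$, because $\tau_1=-\tau_2$ at $r=1$. The symmetry $B\to-B$ forbids the additional resonant monomials of degree at most three when $\mu_1/\mu_2$ equals $1/2$, $1/3$ or $3$. Thus Eq.~(\ref{nf}) holds for all $r\ne1,4$.

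Since $\Gamma=0$, the response (\ref{R}) reduces to $n_2h/(\xi^2-\mu_2^2)$ for real $n_2h$ and to $n_2h/(\xi^2-\mu_1^2)$ for imaginary $n_2h$. These reduced expressions also apply at $r=1/4$. With $n_2=i\alpha\xi/2$ and $n_3=\beta$, we find $R(0;1)=0$ and
\[
R(2\mu_1;-1)=-\frac{i\alpha}{3\mu_1},\qquad
R(2\mu_2;1)=\frac{i\alpha\mu_2}{4\mu_2^2-\mu_1^2},\qquad
R(\mu_1\pm\mu_2;i)=-\frac{\alpha(\mu_1\pm\mu_2)}{2\mu_1(\mu_1\pm2\mu_2)} .
\]
Also $R(-\xi;\bar h)=\overline{R(\xi;h)}$. Equation~(\ref{N}) gives
\[
T_{11}=-3\beta+\frac{\alpha^2}{3},\qquad
T_{12}=-3\beta+\alpha^2\frac{r-2}{r-4},\qquad
T_{21}=T_{22}=3\beta+\frac{\alpha^2}{r-4}.
\]
By Eq.~(\ref{d}), $d_l=-\tau_l/(2\mu_1^2)$. Lemma~\ref{kam} proves (i).

\subsection{Case: $\kappa=3\omega_0^2/5$}

Now $\mu_1=2\mu_2$. Write $Z^2=|A|^2+|B|^2$. Removing the nonresonant quadratic terms from Eq.~(\ref{uv}) leaves
\begin{equation}
\dot A=2i\mu_2A-\frac\alpha4B^2+O(Z^3),\qquad
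\dot B=i\mu_2B-\frac\alpha2A\bar B+O(Z^2|B|).
\end{equation}
The factor $|B|$ in the last remainder comes from the invariance of the plane $B=0$, which is the plane $x\equiv y$.

We use the classical type of Chetaev function for a third order resonance \cite{kha}, namely $\Phi=-\alpha\,\re(\bar AB^2)$. In a small ball,
\begin{equation}
\dot\Phi=\alpha^2\Big(\frac{|B|^4}{4}+|A|^2|B|^2\Big)+O(Z^3|B|^2)\ \ge\ \frac{\alpha^2}{8}Z^2|B|^2\ \ge\ c|\Phi|^{4/3}
\end{equation}
for some $c>0$. An orbit with $\Phi>0$ leaves the ball in forward time, and an orbit with $\Phi<0$ leaves it in backward time. Points with $\Phi>0$ lie arbitrarily near the origin. An orbit that never leaves has $\Phi\equiv0$, and hence $B\equiv0$. This proves (ii).

Both modes gain amplitude together in this resonance. The rotating wave equations of Ref.~\cite{kar} do not contain $\alpha$, so they cannot detect it.

\subsection{Case: $\tau_1\tau_2\le0$}

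Each $\tau_l$ is an affine function of $\alpha^2$, with nonzero slope wherever it vanishes. The two affine functions are proportional only if
\begin{equation}
(11r-4)(r-1)=0 .\label{prop}
\end{equation}
Thus their zero curves meet only at isolated points, and for $\alpha\neq0$ the product changes sign across each curve elsewhere. For $\alpha=0$ the product is $9\beta^2(2r-1)(r-2)$. Consequently every zero of $\tau_1\tau_2$ is a limit of points where the product is negative, and it suffices to prove (iii) at such points.

There the curve of constant frequency ratio through the origin runs into the positive quadrant of the $(|A|^2,|B|^2)$ plane. We move $\kappa$ to a resonance of high order and choose high Taylor coefficients of $a$ so that the resonant drift follows this curve outward. Appendix~\ref{B} carries out the construction.

\subsection{The nonlinear phase diagram for $\alpha=\beta=\omega_0=1$}

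For these values, used in Ref.~\cite{kar},
\[
\tau_1\tau_2=\frac{2(9r^2-37r+16)(3r^2-15r+20)}{3(r-4)^2},
\]
which has the sign of $31\kappa^2-7\kappa-6$. Its zeros are $\kappa_\pm=(7\pm\sqrt{793})/62$, so $\kappa_-\approx-0.341$ and $\kappa_+\approx0.567$. The neutral interval $-1<\kappa<1$ divides as follows.
\begin{itemize}
\item On $(-1,\kappa_-)$, $(\kappa_+,3/5)$ and $(3/5,1)$, the origin is stable for every odd analytic profile of slope one.
\item At $\kappa=3/5$, it is unstable for every such profile.
\item On $[\kappa_-,\kappa_+]$, no finite set of Taylor coefficients and parameters, known to finite accuracy, guarantees stability.
\end{itemize}

\section{\label{rest}Competing linear and nonlinear damping}

We now take $\kappa>\omega_0^2$ and consider $e_{1,2}$. Here
\begin{equation}
p^2=2\omega_0^2+4\beta s^2,\qquad q^2=2\beta s^2,\qquad k:=q/p\in(0,1/\sqrt2).\label{pq}
\end{equation}

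\subsection{Stability next to an exceptional point}

At a threshold $\Gamma=\pm\Gamma_c$, define $\hat a_1=\sgn(s\Gamma)\,a_1/\sqrt\beta$, $\hat a_2=\sgn(\Gamma)\,pa_2/\beta$, and
\begin{equation}
\Theta=72(1-k)(2-k)+3\sqrt2\,(4k^2-18k+23)\hat a_1+(1-k)(8-k)\hat a_1^2-18k\hat a_2 .\label{Theta}
\end{equation}

\begin{lemma}\label{ep}
Suppose that $\Theta\ne0$ at a threshold point $(\kappa,\Gamma,a_1,a_2)$. Then the equilibrium is Lyapunov stable for all nearby values of these four parameters with $|\Gamma|<\Gamma_c$, whatever the higher Taylor coefficients of $a$.
\end{lemma}

To see this, let the parameters approach the threshold from the neutral side. Both frequencies tend to $\mu=\sqrt{pq}$, so the $1:2$ and $1:3$ resonances are absent. We may choose $c_1$ and $c_2$ to have a common limit $c$. The denominators in Eq.~(\ref{N}) tend to $D(0)=\mu^4$ or $D(2\mu)=9\mu^4$. Hence all four $T_{jl}$ have the same finite limit $T$, and both sums in Eq.~(\ref{d}) tend to $3T/\mu^2$.

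Appendix~\ref{C} shows that $T$ is a nonzero multiple of $\Theta$. Therefore $d_1d_2>0$ near the threshold, and Lemma~\ref{kam} applies.

\subsection{Restoration of $\PT$ symmetry}

\begin{theorem}\label{two}
Let $a=\gamma+\alpha x$ and $\kappa>\omega_0^2$, and suppose that $\gamma_-:=\alpha s_0-\Gamma_c>0$. For $0\le\gamma<\gamma_-$, all three $\PT$-invariant equilibria are unstable. There is a $\gamma_+>\gamma_-$ such that $e_2$ is Lyapunov stable for every $\gamma\in(\gamma_-,\gamma_+)$.
\end{theorem}

Indeed, $e_0$ has $W<\kappa$. For $0\le\gamma<\gamma_-$, the point $e_1$ has $\Gamma=\gamma+\alpha s_0>\Gamma_c$, and $e_2$ has $\Gamma=\gamma-\alpha s_0<-\Gamma_c$.

At $\gamma=\gamma_-$, the point $e_2$ has $s<0$ and $\Gamma=-\Gamma_c$. Thus $\hat a_1=\alpha/\sqrt\beta>0$ and $\hat a_2=0$. The first three terms in Eq.~(\ref{Theta}) are positive, and Lemma~\ref{ep} proves the theorem.

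By continuity, $\gamma_+$ can be taken as the first value above $\gamma_-$ at which the product $d_1d_2$ from Eq.~(\ref{d}) vanishes, one frequency becomes twice the other, or the neutral window ends.

\section{\label{tail}General profiles}

We finally prescribe the $\PT$ regions and construct the profile.

\begin{theorem}\label{three}
Let $\mathcal K\subset(\omega_0^2,\infty)$ be a compact interval, and let $\mathcal U_+$ and $\mathcal U_-$ be disjoint open subsets of its interior. Fix $\gamma$ and a parity, odd or even. There is a smooth $f$ of that parity such that, for $a=\gamma+f$, the equilibrium $e_1$ is Lyapunov stable for every $\kappa\in\mathcal U_+$ and exponentially unstable for every $\kappa\in\mathcal U_-$. If $\mathcal U_\pm$ consist of the alternate intervals of a finite partition of $\mathcal K$, then $f$ can be chosen to be a polynomial.
\end{theorem}

If $f$ is even, or if $f$ is odd and $\gamma=0$, a symmetry exchanges $e_1$ and $e_2$, and the theorem applies to both. The second choice is bi-$\PT$-symmetric.

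The proof starts from the profile that keeps $e_1$ at its exceptional point for every coupling,
\begin{equation}
a_*(s)=\sqrt{2\omega_0^2+4\beta s^2}-\sqrt{2\beta}\,s,\qquad s\in\mathcal S:=s_0(\mathcal K).
\end{equation}
Differentiation gives $\hat a_1=\sqrt2(2k-1)$ and $\hat a_2=2-4k^2$. Equation~(\ref{Theta}) becomes
\begin{equation}
\Theta=22+50k-30k^2+40k^3+8k^4>0\qquad(0<k<1).
\end{equation}
Thus Lemma~\ref{ep} applies along the entire threshold curve. By compactness, there is an $\epsilon>0$ with the following property. Let $a=a_*-\psi$ with $\|\psi\|_{C^2(\mathcal S)}<\epsilon$. Then $e_1$ is Lyapunov stable wherever $\psi$ is positive and locally analytic, and it is exponentially unstable wherever $\psi$ is negative.

\subsection{Case: arbitrary open sets}

On each component $(l_i,r_i)$ of $s_0(\mathcal U_\pm)$, put
\[
\psi(s)=\pm\epsilon_i\exp\big[-1/((s-l_i)(r_i-s))\big],
\]
and put $\psi=0$ elsewhere. For sufficiently small and rapidly decreasing $\epsilon_i>0$, this function is smooth and has $C^2$ norm below $\epsilon$. Since $\mathcal S$ is a compact subset of $(0,\infty)$, the function $f=a_*-\psi-\gamma$ extends smoothly with either parity.

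\subsection{Case: finitely many intervals}

Let $s_1,\dots,s_n$ correspond to the interior partition points. Take $\psi=\epsilon'\prod_i(s-s_i)$, with $\epsilon'$ small and of the required sign.

Polynomials of either parity are dense in $C^2(\mathcal S)$, by the Weierstrass theorem in the variable $s^2$. Approximate $a_*-\psi-\gamma$ by such a polynomial. Add a small interpolation polynomial of the same parity to make the values at the $s_i$ exact, and call the result $f$. The zeros of $\psi$ are simple, so for a sufficiently close approximation $a_*-\gamma-f$ has the same signs as $\psi$ and has $C^2$ norm below $\epsilon$. This completes the proof.

\section{\label{conc}Conclusion}

Imaginary eigenvalues do not determine the unbroken phase of oscillators with position dependent loss and gain. At the origin of the bi-$\PT$-symmetric system, robust stability is equivalent to the inequality $\tau_1\tau_2>0$ together with the exclusion of one resonance. The restoration predicted in Ref.~\cite{kar} holds for the full equations, and the Lyapunov stable regions of the nontrivial equilibria can be prescribed.

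These results are local in phase space, and we have not estimated the size of the stable neighborhoods. Part (iii) of Theorem~\ref{one} does not decide the stability of a particular fixed profile, such as $a=\alpha x$. Theorem~\ref{three} makes no assertion at the transition points themselves.

\appendix

\section{\label{A}Proof of Lemma \ref{kam}}

We use the quadratic iteration of KAM theory \cite{mos,sev} on shells around a level set of the frequency ratio. Cartesian coordinates allow the shells to include the planes $z_1=0$ and $z_2=0$.

\subsection{The initial shell}

Replace $z$ by $\varepsilon z$, set $\delta=\varepsilon^2$, and treat $w=\bar z$ as an independent variable. Write
\[
I_j=z_jw_j,\qquad E_j=i(z_j\partial_{z_j}-w_j\partial_{w_j}),\qquad \mathcal V_\omega=\sum_j\omega_j(I)E_j .
\]
Fix $S\ge1$ with $|d_l|S^2>12$ for $l=1,2$. On the polydisc of radius $2S$, the vector field is $\mathcal V_\omega+P$, with $\omega_j=\mu_j+\delta\sum_lb_{jl}I_l$ and $|P|\le C\delta\varepsilon$. The positive constants $c,C$ below are independent of $\varepsilon$, of the iteration step and of the parameter $\lambda_0$.

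Choose $\vartheta\in[1,2]$ so that $\sigma=(\mu_1/\mu_2)(1+\delta\vartheta\,\sgn\,d_1)$ satisfies
\begin{equation}
|k_1\sigma+k_2|\ge c\delta|k|^{-3},\qquad k\in\mathbb Z^2\setminus\{0\}.\label{dio}
\end{equation}
This is possible for small $c$, since the excluded values of $\sigma$ have measure at most $2c\delta\sum_k|k|^{-3}$. Define
\begin{equation}
h=(\omega_1/\omega_2-\sigma)/\delta .\label{h}
\end{equation}
Initially $h=(\mu_1/\mu_2)(d\cdot I-\vartheta\,\sgn\,d_1)+O(\delta)$. At real points, $h$ has one sign on a fixed small ball around zero and the opposite sign on $\max_j|z_j|=S/2$. It is bounded away from zero on both sets. It suffices to prove that no orbit joins them.

\subsection{The iteration}

Set $\lambda_{n+1}=\lambda_n^{3/2}$, $S_0=2S$ and $S_{n+1}=S_n-\lambda_n$. Take $\lambda_0$ small enough that $S_n>S$ for all $n$. At step $n$ we omit the index and define $h$ by Eq.~(\ref{h}) with the current $\omega$. The domain $\mathcal D$ is the part of the preceding domain where
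\[
|z_j|,|w_j|<S_n,\qquad |h(I)|<\lambda^9 .
\]
The induction hypotheses are:
\begin{itemize}
\item[(a)] The field $\mathcal V_\omega+P$ is real and reversible, and $|P|\le\delta\lambda^{100}$ on $\mathcal D$.
\item[(b)] The function $\omega$ is real for real $I$ and holomorphic on the $\lambda^9$-neighborhood of $I(\mathcal D)$, where $|\omega-\mu|+|\nabla\omega|\le C\delta$.
\end{itemize}
They hold initially when $\varepsilon$ is small compared with $\lambda_0^{100}$.

For $0\le\nu\le1$, let $\mathcal D^\nu\subset\mathcal D$ be given by $|z_j|,|w_j|<S_n-\nu\lambda$ and $|h|<(1-\nu/2)\lambda^9$. Since $\nabla h$ is bounded, $\mathcal D^{\nu+1/4}$ has distance at least $c\lambda^9$ from the complement of $\mathcal D^\nu$.

Expand $P=\sum_kP_k$ in a Fourier series under the rotations generated by the $E_j$, so that $[E_j,P_k]=ik_jP_k$. Complex rotations preserve $I$. They map $\mathcal D^{1/4}$ into $\mathcal D$ when the imaginary parts of the angles are at most $c\lambda$. Hence
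\begin{equation}
|P_k|\le C\delta\lambda^{100}e^{-c\lambda|k|}\quad\text{on }\mathcal D^{1/4}.\label{four}
\end{equation}

The average $P_0$ commutes with rotations. Its $z_j$ and $w_j$ components are therefore $z_j$ and $w_j$ times functions of $I$. This is immediate on the fibers with $I_1I_2\ne0$, which are products of annuli, and it extends by continuity. Evaluation at $z_1=z_2=S_n-\lambda/8$, $w_j=I_j/z_j$ shows that these functions are holomorphic and bounded by $C\delta\lambda^{100}$ on $I(\mathcal D^{1/4})$. Reversibility and reality now give $P_0=\mathcal V_{\tilde\omega}$, with $\tilde\omega$ real for real $I$.

Let $0<|k|\le\lambda^{-2}$. Since $k\cdot\omega=\omega_2(k_1\sigma+k_2+\delta k_1h)$ and $|k_1h|\le\lambda^7$, Eq.~(\ref{dio}) gives $|k\cdot\omega|\ge c\delta|k|^{-3}$. Summing over these $k$, define
\begin{equation}
P^*=\sum_kP_k,\qquad
\mathcal Y=\sum_k\Big[\frac{P_k}{ik\cdot\omega}+\sum_j\frac{(P_k\omega_j)E_j}{(ik\cdot\omega)^2}\Big],
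\end{equation}
where $P_k\omega_j$ is the derivative of $\omega_j$ along $P_k$. The identity
\[
[\mathcal V_\omega,P_k]=i(k\cdot\omega)P_k-\sum_j(P_k\omega_j)E_j
\]
shows that $[\mathcal V_\omega,\mathcal Y]=P^*$. The field $\mathcal Y$ is real and is invariant under the reversor. There are $O(\lambda^{-4})$ terms, each of size $O(\lambda^{100}|k|^6)$, so $|\mathcal Y|\le C\lambda^{84}$ on $\mathcal D^{1/4}$.

The flow $\phi_t$ of $\mathcal Y$ maps $\mathcal D^{3/4}$ into $\mathcal D^{1/2}$ for $|t|\le1$. Pulling back by $\phi_1$ gives the field $\mathcal V_{\omega+\tilde\omega}+P_+$, where
\[
P_+=(P-P_0-P^*)+(\phi_1^*P-P)-\int_0^1(\phi_t^*P^*-P^*)\,dt .
\]
By Eq.~(\ref{four}), the first term is $O(\delta\lambda^{200})$. In particular $|P^*|\le C\delta\lambda^{100}$. Cauchy estimates bound the other terms on $\mathcal D^1$ by $C\delta\lambda^{100+84-9}$. Thus $|P_+|\le\delta\lambda^{150}=\delta\lambda_{n+1}^{100}$, which is (a) at the next step.

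The function $h$ changes by $O(\lambda^{100})$, so the next domain lies in $\mathcal D^1$. The $\lambda_{n+1}^9$-neighborhood of its image under $I$ lies in $I(\mathcal D^{1/2})$. There $|\tilde\omega|+|\nabla\tilde\omega|\le C\delta\lambda^{91}$. These increments have a small sum over all steps, so (b) holds with a uniform constant.

\subsection{No orbit crosses the shells}

Suppose that a real orbit joins the two sets of the first subsection in a time $t_*$. It contains an arc in $\max_j|z_j|\le S/2$ along which $h_0$ stays in $[-\lambda_0^9/4,\lambda_0^9/4]$ and passes from one endpoint to the other.

At step $n$, the change of variables moves points by $O(\lambda_n^{84})$. The value of $h_{n+1}$ at the new point differs from $h_n$ at the old point by the same order. The transformed arc therefore contains an arc crossing $[-\lambda_{n+1}^9/4,\lambda_{n+1}^9/4]$. The total displacement is small, so all these arcs stay in $\max_j|z_j|<3S/4$.

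On the $n$th arc, $\mathcal V_\omega h_n=0$ implies $|\dot h_n|\le C\delta\lambda_n^{100}$. Hence $\lambda_n^9/2\le C\delta t_*\lambda_n^{100}$ for every $n$, which is impossible. The argument applies to every small $\varepsilon$. Taking $\varepsilon$ proportional to $|z(0)|$ proves the lemma.

\section{\label{B}Unstable profiles for $\tau_1\tau_2<0$}

After a small change of $\kappa$, assume $r\notin\{1,4,2\pm\sqrt3\}$. Choose large coprime integers $m$ odd and $n$ even, with $n/m$ near $\sqrt r$. Move $\kappa$ again so that $m\mu_1=n\mu_2$. Put $M=m+n$, and assume $M>N+4$ and $m,n\ge3$.

We keep $a_3,\dots,a_N$ fixed. We shall adjust $\alpha$ slightly and then choose $a_{M-4},a_{M-2},\dots,a_{2M-3}$. All remaining coefficients are set to zero.

\subsection{Resonant normal form}

Normalize Eq.~(\ref{uv}) through degree $2M-2$, using at each degree a transformation without resonant monomials. With $I=(|A|^2,|B|^2)$ and $\rho=I_1+I_2$, we get
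\begin{equation}
\begin{aligned}
\dot A&=i\omega_1A+F_1\bar A^{m-1}B^n+G_1A^{m+1}\bar B^n+O(\rho^{M-1/2}),\\
\dot B&=i\omega_2B+F_2A^m\bar B^{n-1}+G_2\bar A^mB^{n+1}+O(\rho^{M-1/2}).
\end{aligned}\label{res}
\end{equation}
The coefficients $\omega_j,F_j,G_j$ are polynomials in $I$. They are real because the reversor is $(A,B)\to(-\bar A,\bar B)$ and $m$ is odd. Define
\[
\theta=m\arg A-n\arg B,\qquad J=I_1^{m/2}I_2^{n/2},\qquad \Delta=m\omega_1-n\omega_2,\qquad K_j=2(F_j+G_jI_j).
\]
In any sector where $I_1/I_2$ is bounded above and away from zero,
\begin{equation}
\begin{aligned}
\dot I&=JK(I)\cos\theta+O(\rho^M),\\
\dot\theta&=\Delta-\frac J2\Big(\frac{mK_1(0)}{I_1}+\frac{nK_2(0)}{I_2}+O(1)\Big)\sin\theta+O(\rho^{M-1}).
\end{aligned}\label{polar}
\end{equation}

We have $\Delta=m\mu_1\,d\cdot I+O(\rho^2)$ and $d_1d_2<0$. Thus $(\rho,\Delta)$ are local coordinates in the $I$ plane. The curve $\Delta=0$ is $I=\rho\eta+O(\rho^2)$, where
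\[
\eta_1+\eta_2=1,\qquad \eta_1/\eta_2=-\tau_2/\tau_1>0 .
\]
Let $H(\rho)$ be the restriction of $\nabla\Delta\cdot K$ to this curve.

\subsection{A sufficient condition for escape}

We claim that the origin is unstable if
\begin{equation}
K(0)\ne0,\qquad H(\rho)=O(\rho^{(M+1)/2}).\label{cond}
\end{equation}
Since $H(0)=0$, we have $K(0)=c\eta$ with $c\ne0$. Put $\varphi=\theta$ if $c>0$ and $\varphi=\theta-\pi$ if $c<0$. Also put
\[
\chi=|c|\eta_1^{m/2}\eta_2^{n/2},\qquad w=\Delta/\rho^{M/2-1},\qquad dt'=\rho^{M/2-1}dt .
\]
For bounded $w$ we have $I=\rho\eta+O(\rho^2)$ and $\nabla\Delta\cdot K=H+O(|\Delta|)=O(\rho^{M/2-1})$. Hence $\dot\Delta=O(\rho^{M-1})$, and Eq.~(\ref{polar}) gives
\begin{equation}
\begin{aligned}
d\rho/dt'&=\rho\,[\chi\cos\varphi+O(\rho)],\\
d\varphi/dt'&=w-\tfrac M2\chi\sin\varphi+O(\rho),\\
dw/dt'&=-(\tfrac M2-1)\chi w\cos\varphi+O(\rho).
\end{aligned}
\end{equation}
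These estimates include the remainders of the full equations and are uniform in the other angle.

For $0<\rho\le\rho_*$, with $\rho_*$ small, the flow points strictly inward on the sides of the box $|\varphi|\le\pi/6$, $|w|\le\chi$. Inside the box, $d\rho/dt'\ge\chi\rho/2$. Orbits starting there with arbitrarily small $\rho$ therefore reach $\rho_*$, which proves the claim.

\subsection{Aligning the drift with the resonance}

The coefficient $a_k$ first enters the vector field at degree $k+1$. By Eq.~(\ref{uv}), its contribution to the normal form at that degree is
\[
\dot A=-\tfrac12\partial_{\bar A}\langle U_k\rangle,\qquad \dot B=-\tfrac12\partial_{\bar B}\langle U_k\rangle,
\]
where $\langle U_k\rangle$ is the average of the $a_k$ term of $U$ over the linear flow. For $k=M-2+2j$ with $0\le j\le(M-1)/2$, the multinomial formula shows that $\langle U_k\rangle$ is a positive multiple of $a_kQ_j\cos\theta$, where
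\begin{equation}
Q_j=J\sum_{i+l=j}\frac{I_1^iI_2^l}{i!\,(m+i)!\,l!\,(n+l)!}.
\end{equation}
Thus $a_k$ changes the homogeneous part of degree $j$ of $K$ by a nonzero multiple of
\begin{equation}
a_kJ^{-1}(I_1\partial_1Q_j,\ I_2\partial_2Q_j).\label{ctrl}
\end{equation}

The coefficient of $\rho^j$ in $H$ involves $K$ only through degree $j$ and $\Delta$ only through degree $j+1$. The latter terms have degree at most $2j+3<k+1$ in the vector field, so they do not involve $a_k$. The coefficient is therefore affine in $a_k$ and independent of all higher Taylor coefficients. Since $d\cdot\eta=0$, its slope is a nonzero multiple of $(\partial_1Q_j-\partial_2Q_j)(\eta)$.

The homogeneous polynomial $I_1I_2J^{-1}(\partial_1Q_j-\partial_2Q_j)$ is positive at $I=(0,1)$. It therefore vanishes in only finitely many directions. Also $r=(n/m)^2$ is neither $1$ nor $4/11$, so by Eq.~(\ref{prop}) the ratio $\eta_1/\eta_2$ is a nonconstant fractional linear function of $\alpha^2$.

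Hence all the slopes are nonzero, except for finitely many $\alpha$. For any other $\alpha$ and any $a_{M-4}$, we can choose $a_{M-2},a_M,\dots,a_{2M-3}$ successively to obtain the second condition in Eq.~(\ref{cond}).

\subsection{Keeping the drift nonzero}

It remains to ensure $K(0)\ne0$. By Eq.~(\ref{ctrl}), $a_{M-2}$ moves $K(0)$ parallel to $(m,n)$. Thus
\[
\Lambda=nK_1(0)-mK_2(0)
\]
is unaffected by the choices just made. It is enough to make $\Lambda\neq0$.

Counting degrees shows that $\Lambda$ is affine in $a_{M-4}$. Its slope is $\beta\Lambda_0+\alpha^2\Lambda_1$, where $\Lambda_0$ and $\Lambda_1$ depend only on the frequencies. We show that $\Lambda_0\ne0$.

For this calculation, set all $a_k$ except $a_{M-4}$ to zero. Substitute the normalizing transformation into Eq.~(\ref{uv}) and retain only monomials in $\bar A$ and $B$. The leading term is $\mathbf u_0=(\bar A,B)$, and we evaluate $U$ and $V$ there. The first corrections are
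\[
\mathbf u_V=\mathcal G\nabla V,\qquad \mathbf u_U=\mathcal G\frac{d}{dt}\nabla U .
\]
Here $d/dt$ is taken along the linear flow, and $\mathcal G$ divides a monomial of frequency $\xi$ in component $j$ by $\xi^2-\mu_j^2$. The forcing of degree $M-1$ is
\[
\mathbf N=\frac{d}{dt}(U''\mathbf u_V)+V''\mathbf u_U ,
\]
where the primes denote Hessians.

Let $N_u$ be the coefficient of $\bar A^{m-1}B^n$ in the first component of $\mathbf N$, and let $N_v$ be that of $\bar A^mB^{n-1}$ in the second. Comparison with Eq.~(\ref{res}) gives
\[
2i\mu_1F_1(0)+N_u=0,\qquad -2i\mu_2F_2(0)+N_v=0 .
\]
Consequently $\Lambda=(in/\mu_1)(N_u+N_v)$.

The sum $N_u+N_v$ is the coefficient of $\bar A^mB^n$ in $\mathbf u_0\cdot\mathbf N$. This monomial has frequency zero. In computing its coefficient we may therefore integrate by parts and move $\mathcal G$ from one factor to the other. Since $V''\mathbf u_0=3\nabla V$, it equals the coefficient of the same monomial in $2\,\mathbf u_V\cdot\frac{d}{dt}\nabla U$. We obtain
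\begin{equation}
\Lambda_0=\frac{2n\,\Sigma}{\mu_1(M-3)},\qquad
\Sigma=\sum_{l=0}^3\binom3l\binom{M-3}{n-l}\frac{\xi_l}{\xi_l^2-\nu_l^2}.
\end{equation}
Here $\xi_l=l\mu_2-(3-l)\mu_1$, while $\nu_l=\mu_1$ for even $l$ and $\nu_l=\mu_2$ for odd $l$.

As $m,n\to\infty$ with $n/m\to\varrho=\sqrt r$,
\begin{equation}
\mu_2\Big(\frac Mm\Big)^3\binom Mn^{-1}\Sigma\ \to\
-\frac{3}{8\varrho}+\frac{3(1-2\varrho)}{4(\varrho-1)}+\frac{3\varrho^2(2-\varrho)}{4(1-\varrho)}+\frac{3\varrho^3}{8}
=\frac{3(\varrho+1)(r^2-4r+1)}{8\varrho(\varrho-1)} .
\end{equation}
The limit is nonzero by the initial choice of $r$, so $\Lambda_0\ne0$ for large $m,n$ with $n/m$ close enough to $\varrho$.

Fix such $m,n$. Move $\alpha$ slightly to avoid the finitely many exceptional values found above and the zeros of $\beta\Lambda_0+\alpha^2\Lambda_1$. Choose $a_{M-4}$ so that $\Lambda\ne0$, and then choose the higher coefficients as in the preceding subsection. Both conditions (\ref{cond}) hold, which proves part (iii) of Theorem~\ref{one}.

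\section{\label{C}The coefficient at the exceptional point}

The exchange $X\leftrightarrow Y$ replaces $a$ by $-a$. The reflection $(X,Y)\to(-X,-Y)$ reverses the signs of $s$ and $a_1$ in Eq.~(\ref{X}). We may thus assume $\Gamma=\Gamma_c$ and $s>0$.

Measure time in units of $1/p$ and displacement in units of $p/\sqrt\beta$. Then $\beta=p=1$, and $a_1,a_2$ become $\hat a_1,\hat a_2$. With $g=3s=3k/\sqrt2$, we have
\[
W=\frac{1+k^2}{2},\qquad \kappa=\frac{1-k^2}{2},\qquad \Gamma=1-k,\qquad \mu^2=k,\qquad c^2=\frac{1-k-2i\mu}{1+k}.
\]
Equation~(\ref{R}) gives $R(0;1)=-g/k^2$ and
\begin{align*}
-9k^2(1+k)R(2\mu;c^2)={}&(1-k)(1-8k)g+2k(k^2-6k+2)\hat a_1\\
&+i\mu\big[(-4k^2+12k-2)g+k(1-k)(k-8)\hat a_1\big].
\end{align*}
By Eq.~(\ref{N}),
\[
T=3\,\re[c^2n_3(\mu)]+4R(0;1)\,\re[c^2n_2(\mu)]+2\,\re[n_2(\mu)R(2\mu;c^2)] .
\]
After multiplication by $9(1+k)$, the three terms are, in order,
\begin{align*}
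&27(1-k)+18k\hat a_2,\\
&-162(1-k)-54\sqrt2\,\hat a_1,\\
&-9(1-k)(1-8k)-3\sqrt2\,(4k^2-18k+5)\hat a_1-(1-k)(8-k)\hat a_1^2 .
\end{align*}
Their sum is $-\Theta$. Hence $T=-\Theta/[9(1+k)]$ in these units, as required for Lemma~\ref{ep}.

\end{document}
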